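\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}[theorem]{Main Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{The minimal size of a square-free involutive solution of the Yang-Baxter equation of a given multipermutation level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for $m\geq 4$, the smallest square-free involutive solution of the Yang-Baxter equation of multipermutation level $m$ has exactly $2m-2$ elements. This answers a question of Gateva-Ivanova and Cameron, for which only exponential upper bounds were known. More generally, we bound the level in terms of the sizes of the orbits and we construct solutions attaining the bound. We deduce a formula for the minimal size when the number of orbits is prescribed, and we show that there are $2^{\Theta(m^2)}$ solutions of level $m$ and size $2m-2$.
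\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Yang-Baxter equation comes from statistical mechanics and is now a basic tool in the theory of quantum groups and in knot theory. Drinfeld \cite{Dr} proposed to study those of its solutions which permute a basis. They are given by a set $X$ and a mapping $r\colon X^2\to X^2$, $r(x,y)=(\sigma_x(y),\tau_y(x))$, such that
\[
(\id\times r)(r\times \id)(\id\times r)=(r\times \id)(\id\times r)(r\times \id).
\]
The triple $(X,\sigma,\tau)$ is then a \emph{set-theoretic solution}. It is \emph{non-degenerate} if all $\sigma_x$ and $\tau_x$ are permutations of $X$, \emph{involutive} if $r^2=\id$, and \emph{square-free} if $r(x,x)=(x,x)$ for every $x\in X$.

\begin{convention}
Except in Remark \ref{rem:noninv}, a \emph{solution} is a non-degenerate involutive set-theoretic solution on a non-empty set. We often denote it just by $X$.
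\end{convention}

The permutations $\sigma_x$ generate the \emph{permutation group} $\G(X)$. By the \emph{orbits} of $X$ we mean the orbits of this group, and a solution with a single orbit is \emph{indecomposable}. Etingof, Schedler and Soloviev \cite[Section 3.2]{ESS} observed that, after identifying $x$ with $y$ whenever $\sigma_x=\sigma_y$, one obtains a new solution, the \emph{retraction} $\Ret(X)$. Put $\Ret^0(X)=X$ and $\Ret^{h+1}(X)=\Ret(\Ret^h(X))$. If some $\Ret^m(X)$ has one element, then $X$ is a \emph{multipermutation solution} and the least such $m$ is its \emph{level}. The level is the standard measure of how complicated such a solution is, and one wants to know how large it can be on a set of a given size.

Gateva-Ivanova and Cameron \cite[Open Question 6.13]{GIC} posed this problem as follows. Let $N_m$ be the least size of a square-free solution of level $m$. \emph{How does $N_m$ depend on $m$?}

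The earlier results on this question all give exponential bounds. Gateva-Ivanova and Cameron proved that $N_m\leq 2^{m-1}+1$ and noted that equality holds for $m\leq 3$, that is, $N_1=2$, $N_2=3$ and $N_3=5$. They also recorded a conjecture of Gateva-Ivanova that the level is bounded by the binary logarithm of the size \cite[Section 2]{GIC}. Vendramin \cite[Example 3.2]{V} found a square-free solution of size $6$ and level $4$, which shows that neither the equality nor the conjecture holds literally. Lebed and Vendramin \cite{LV} obtained $N_4=6$ and $N_5=8$ by inspecting small solutions, and they proved that $N_{m+1}\leq 2N_m$. The best estimate known to us is that of Castelli, Catino and Pinto \cite{CCP}, namely $N_m\leq 5\cdot 2^{m-5}+1$ for $m\geq 6$. Our aim is to answer the question completely. The growth turns out to be linear:
\[
N_m=2m-2\qquad\text{for every } m\geq 4.
\]
For instance, $N_{20}=38$, whereas the previous bound was $163841$. The minimum stays the same if we admit solutions which are not square-free, or even not involutive.

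Our construction has features in common with the approach of Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite{JPZ21} to indecomposable solutions of level at most $2$ with abelian permutation group. They simplify a solution by an \emph{isotopy}, which means composing all the $\sigma_x$ with one permutation, and they use a regular abelian group as a system of coordinates. They also show that their solutions have regular abelian groups of automorphisms. To raise the level, we take several solutions, each with coordinates given by a regular abelian group of automorphisms, and we twist their disjoint union by automorphisms which are allowed to depend on the acting element. One part can then hold back the retraction of another, so that the levels of the parts add up while their sizes only add up too.

The construction owes much to three other papers. The gluing formula in Theorem \ref{thm:glue} extends one of Bachiller, Ced\'o, Jespers and Okni\'nski \cite[Section 3]{BCJO}. They let all the parts act on each other through the same homomorphism, in order to get irretractable solutions. The parts which we glue are obtained by iterating an extension of Lebed and Vendramin \cite{LV}; see also \cite[Example 2]{CCP}. Finally, a ten-element example in \cite{CCP} is a member of our family (see Example \ref{ex:ten}).

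Here is the plan of the paper. Section \ref{sec:pre} collects the facts we need. In Section \ref{sec:con} we construct the solutions and compute their levels. In Section \ref{sec:min} we prove a matching bound and answer the question (Main Theorem \ref{thm:main}). There we also treat solutions with a given number of orbits and estimate the number of solutions of minimal size. Section \ref{sec:aut} concerns automorphisms and determines a second sequence, introduced in \cite{CCP}. Section \ref{sec:inf} is a short comment on the infinite case.

\section{Preliminaries}\label{sec:pre}

We write $\Z_q$ for $\Z/q\Z$, and $\Omega(n)$ for the number of prime factors of $n$ counted with multiplicity. It is convenient to compute with the operation
\[
x\cdot y=\sigma_x^{-1}(y).
\]

\begin{theorem}\cite[Proposition 1]{Rump05}\label{thm:rump}
A binary operation $\cdot$ on a set $X$ comes from a solution if and only if the mapping $x\mapsto x\cdot x$ and all the mappings $y\mapsto x\cdot y$ are bijective and, for all $x,y,z\in X$,
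\begin{equation}\label{eq:cycle}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\end{equation}
The solution is then unique, with $\tau_y(x)=\sigma_x(y)\cdot x$.
\end{theorem}

Homomorphisms of solutions are the mappings which preserve this operation. A solution is square-free if and only if $x\cdot x=x$ for all $x$.

Let $\sim_h$ be the kernel of the natural homomorphism from $X$ onto $\Ret^h(X)$. Thus $\sim_0$ is the equality, each $\sim_h$ is contained in $\sim_{h+1}$, and the level is the least $m$ for which $\sim_m$ has only one class.

\begin{lemma}\label{lem:ret}
Let $X$ be a solution and $h\geq 0$. Then
\begin{enumerate}
\item $x\sim_{h+1}y$ if and only if $x\cdot z\sim_h y\cdot z$ for all $z\in X$,
\item the relation $\sim_h$ is preserved by $\G(X)$ and by all automorphisms of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in (1) say that the images of $x$ and $y$ in $\Ret^h(X)$ define the same permutation of $\Ret^h(X)$. Each $\sigma_x$ induces a permutation of $\Ret^h(X)$, so it preserves $\sim_h$. For automorphisms, the claim follows from (1) by induction on $h$.
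\end{proof}

The following notion is related to a result from \cite{JPZ21}.

\begin{theorem}\cite[Main Theorem 4.5 and Proposition 5.1]{JPZ21}\label{thm:jpz}
If a finite indecomposable solution has level at most $2$ and an abelian permutation group, then its automorphism group is abelian and acts regularly.
\end{theorem}

\begin{de}
A \emph{brick} is a solution on an abelian group $(B,+)$ for which all translations of $B$ are automorphisms. Equivalently,
\[
x\cdot y=y+\varphi(x-y)
\]
for a mapping $\varphi\colon B\to B$, namely $\varphi(u)=u\cdot 0$.
\end{de}

Every solution from Theorem \ref{thm:jpz} becomes a brick once it is identified with its automorphism group. Related structures on abelian groups were studied by Rump \cite{Rump16}. The brick which matters most to us is an isotope of one of the solutions from \cite{JPZ21}.

\begin{example}\label{ex:four}
The solution $\mathcal{C}(1,4,2)$ of \cite[Example 5.2]{JPZ21} is defined on $\Z_4$ by $\sigma_i(j)=j+2i+1$. Its automorphisms form the Klein four-group. Take the automorphism $\pi=(0\,3)(1\,2)$ and put $\sigma'_i=\sigma_i\pi$. Then $\sigma_0'=\sigma_2'=(1\,3)$ and $\sigma_1'=\sigma_3'=(0\,2)$. If we write $(a,b)\in\Z_2\times\Z_2$ for $a+2b$, the automorphisms become the translations, and the isotope becomes the square-free brick
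\[
(a,b)\cdot(c,d)=(c,\,d+a+c).
\]
Its permutations depend on $a$ only and change $d$ only. The coordinate $b$ is therefore free to act on another brick, and the coordinate $c$ is free to be moved by yet another one.
\end{example}

\section{A construction of solutions of large level}\label{sec:con}

We first generalize the brick from Example \ref{ex:four}. Let $q_1,\ldots,q_s$ be primes, not necessarily distinct, and let $\eps_1,\ldots,\eps_s$ be the unit vectors of the group $T=\Z_{q_1}\times\cdots\times\Z_{q_s}$. For $0\neq u\in T$, let $\nu(u)$ be the least index $l$ with $u_l\neq 0$. Define
\[
\varphi(0)=0\qquad\text{and}\qquad \varphi(u)=\sum_{l>\nu(u)}\eps_l\quad\text{for } u\neq 0.
\]
In other words, the $l$-th coordinate of $\varphi(u)$ is $0$ if $u_1,\ldots,u_{l-1}$ all vanish, and it is $1$ otherwise. Note that $\varphi(-u)=\varphi(u)$.

\begin{lemma}\label{lem:tower}
The group $T$ with the operation $x\cdot y=y+\varphi(x-y)$ is a square-free brick.
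\end{lemma}

\begin{proof}
Clearly $x\cdot x=x$. Let $y\neq z$ and $l=\nu(y-z)$. The vectors $x-y$ and $x-z$ agree in the first $l-1$ coordinates, so $\varphi(x-y)$ and $\varphi(x-z)$ agree in the first $l$ coordinates. Hence $x\cdot y\neq x\cdot z$ and $\nu(x\cdot y-x\cdot z)=l$. It follows that $y\mapsto x\cdot y$ is a bijection and that $\varphi(x\cdot y-x\cdot z)=\varphi(y-z)$ for all $x,y,z$. Therefore
\[
(x\cdot y)\cdot(x\cdot z)=x\cdot z+\varphi(y-z)=z+\varphi(x-z)+\varphi(y-z).
\]
The right-hand side does not change when $x$ and $y$ are swapped, which proves \eqref{eq:cycle}.
\end{proof}

We call this brick a \emph{tower} and denote it by $T(q_1,\ldots,q_s)$. The brick from Example \ref{ex:four} is $T(2,2)$.

Now we glue bricks together. In the plain disjoint union, an element of one brick acts trivially on all the other bricks. We twist this union by letting the element translate them.

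\begin{theorem}\label{thm:glue}
Let $B_i$, $i\in I$, be pairwise disjoint bricks with mappings $\varphi_i$. For $i\neq j$, let $\alpha_{ij}\colon B_i\to B_j$ be a homomorphism of groups, let $\beta_{ij}\in B_j$, and put $\theta_{ij}(x)=\alpha_{ij}(x)+\beta_{ij}$. Suppose that
\begin{align}
\alpha_{ij}(\varphi_i(u))&=\alpha_{ij}(\varphi_i(-u)) &&\text{for } i\neq j \text{ and } u\in B_i,\label{eq:g1}\\
\alpha_{jl}(\theta_{ij}(x))&=0 &&\text{for } i\neq j,\ l\neq j \text{ and } x\in B_i.\label{eq:g2}
\end{align}
Then $X=\bigcup_{i\in I}B_i$ is a solution, where for $x\in B_i$ and $y\in B_j$ we set
\[
x\cdot y=\begin{cases} y+\varphi_i(x-y)&\text{if } i=j,\\ y+\theta_{ij}(x)&\text{if } i\neq j.\end{cases}
\]
If all the bricks are square-free, then so is $X$.
\end{theorem}

\begin{proof}
The mappings $x\mapsto x\cdot x$ and $y\mapsto x\cdot y$ permute each brick, and $x\cdot x$ is computed inside the brick of $x$. So we only need to verify \eqref{eq:cycle} for $x\in B_i$, $y\in B_j$ and $z\in B_l$. If $i=j=l$, it holds because $B_i$ is a solution. Up to swapping $x$ and $y$, three cases remain.

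If $i=j\neq l$, then
\[
(x\cdot y)\cdot(x\cdot z)=z+\theta_{il}(x)+\theta_{il}(y)+\alpha_{il}(\varphi_i(x-y)),
\]
which is symmetric in $x$ and $y$ by \eqref{eq:g1}.

If $i,j,l$ are pairwise distinct, then \eqref{eq:g2} gives
\[
(x\cdot y)\cdot(x\cdot z)=z+\theta_{il}(x)+\theta_{jl}(y+\theta_{ij}(x))=z+\theta_{il}(x)+\theta_{jl}(y).
\]
The same computation gives the same value for $(y\cdot x)\cdot(y\cdot z)$.

Finally, let $i\neq j=l$. Since translations are automorphisms of $B_j$, we have
\[
(x\cdot y)\cdot(x\cdot z)=(y+\theta_{ij}(x))\cdot(z+\theta_{ij}(x))=y\cdot z+\theta_{ij}(x).
\]
On the other hand, by \eqref{eq:g2},
\[
(y\cdot x)\cdot(y\cdot z)=y\cdot z+\theta_{ij}(x+\theta_{ji}(y))=y\cdot z+\theta_{ij}(x).\qedhere
\]
\end{proof}

We apply the theorem to towers arranged in a row. The last coordinate of each tower will move the first coordinate of the next one.

\begin{de}\label{de:chain}
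Let $k\geq 1$ and let $T_i=T(q_{i,1},\ldots,q_{i,s_i})$, $1\leq i\leq k$, be disjoint towers. Assume that $s_k\geq 1$ and that, for every $i<k$,
\[
s_i\geq 2\qquad\text{and}\qquad q_{i,s_i}=q_{i+1,1}.
\]
For $i\neq j$, choose a homomorphism $a_{ij}\colon\Z_{q_{i,s_i}}\to\Z_{q_{j,1}}$ and an element $b_{ij}\in\Z_{q_{j,1}}$, subject only to
\[
a_{i,i+1}=\id\qquad\text{and}\qquad a_{ij}=0\quad\text{for } j<i.
\]
For $x\in T_i$ put
\[
\theta_{ij}(x)=\big(a_{ij}(x_{s_i})+b_{ij}\big)\eps_1\in T_j.
\]
The union of the towers, with the operation from Theorem \ref{thm:glue}, is called a \emph{chain}. Its \emph{length} is $t=s_1+\cdots+s_k$.
\end{de}

We number the coordinates of all the towers consecutively from $1$ to $t$. Thus the $l$-th coordinate of $T_i$ gets the number $s_1+\cdots+s_{i-1}+l$, which we call its \emph{position}. The next theorem says that each retraction erases just one position.

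\begin{theorem}\label{thm:chain}
Every chain $X$ is a square-free solution. If its length is $t$, then the following hold.
\begin{enumerate}
\item For $0\leq h\leq t$, two elements of the same tower are related by $\sim_h$ if and only if they agree in all their coordinates of position at most $t-h$.
\item If $b_{i1}=0$ for all $i>1$, then $X$ has level $t$.
\item If $k\geq 2$ and $b_{21}\neq 0$, then $X$ has level $t+1$ and its orbits are $T_1,\ldots,T_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{eq:g1} holds because $\varphi(-u)=\varphi(u)$ in every tower. As for \eqref{eq:g2}, the element $\theta_{ij}(x)$ is a multiple of $\eps_1$. If $j<k$, its last coordinate is zero because $s_j\geq 2$. If $j=k$, then $a_{jl}=0$ for all $l\neq j$. Hence $X$ is a square-free solution by Lemma \ref{lem:tower} and Theorem \ref{thm:glue}.

For $0\leq c\leq t$, write $x\equiv_c y$ if $x$ and $y$ lie in the same tower and agree in all their coordinates of position at most $c$. We claim that, for $x,y\in T_i$ and $1\leq c\leq t$,
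\begin{equation}\label{eq:step}
x\equiv_{c-1}y\quad\Longleftrightarrow\quad x\cdot z\equiv_c y\cdot z\ \text{ for all } z\in X.
\end{equation}

Fix $z\in T_j$ and let $x$ vary over $T_i$. Each coordinate of $x\cdot z$ depends only on coordinates of $x$ of strictly smaller position. For $j=i$ this follows from the definition of $\varphi$. For $j>i$, all positions of $T_i$ precede those of $T_j$. For $j<i$, the mapping $\theta_{ij}$ is constant. This proves the implication from left to right.

Conversely, suppose that the first position $d$ in which $x$ and $y$ differ satisfies $d\leq c-1$. If $d$ is not the last position of $T_i$, take $z=x$. Then $x\cdot z=x$ and $y\cdot z=x+\varphi(y-x)$ differ in position $d+1$. If $d$ is the last position of $T_i$, then $i<k$ because $d<t$, and we take any $z\in T_{i+1}$. Since $a_{i,i+1}=\id$, the elements $x\cdot z$ and $y\cdot z$ again differ in position $d+1$. As $d+1\leq c$, the claim \eqref{eq:step} is proved.

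Statement (1) is trivial for $h=0$. Assume it for some $h<t$. The elements $x\cdot z$ and $y\cdot z$ always lie in the tower of $z$. So Lemma \ref{lem:ret} gives, for \emph{arbitrary} $x,y\in X$,
\begin{equation}\label{eq:any}
x\sim_{h+1}y\quad\Longleftrightarrow\quad x\cdot z\equiv_{t-h}y\cdot z\ \text{ for all } z\in X.
\end{equation}
If $x$ and $y$ lie in one tower, then by \eqref{eq:step} this is equivalent to $x\equiv_{t-h-1}y$. Hence (1) follows by induction.

Now \eqref{eq:any} holds for all $h\leq t$, for the same reason. For $h=t$ it shows that $\sim_{t+1}$ has one class. For $h=t-1$ it shows that $x\sim_t y$ if and only if $x$ and $y$ add the same amount to the first coordinate of $T_1$. This amount is $0$ for the elements of $T_1$, and it is $b_{i1}$ for the elements of $T_i$ with $i>1$. So $\sim_t$ has one class in case (2) and more than one class in case (3). By (1), the elements $0$ and $\eps_1$ of $T_1$ are not related by $\sim_{t-1}$. This gives both levels.

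It remains to find the orbits in case (3). Every orbit $O$ is contained in some tower $T_j$. Write $s=s_j$. For $y\in O$ and $2\leq l\leq s$ we have
\[
(y+\eps_{l-1})\cdot y=y+\eps_l+\cdots+\eps_s,
\]
so $O$ is closed under adding $\eps_l+\cdots+\eps_s$. It is also closed under adding some non-zero multiple of $\eps_1$. Indeed, $b_{21}\neq 0$ if $j=1$, and $\theta_{j-1,j}$ is not constant if $j>1$. Since $\eps_1$ has prime order, all these elements generate the finite group $T_j$. Thus $O=T_j$.
\end{proof}

\begin{cor}\label{cor:orbits}
Let $k\geq 2$ and let $n_1,\ldots,n_k$ be positive integers. Suppose that there are primes $p_1,\ldots,p_k$ such that $p_ip_{i+1}\mid n_i$ for $i<k$, and $p_k\mid n_k$. Then there exists a square-free solution whose orbits have sizes $n_1,\ldots,n_k$ and whose level is
\[
1+\Omega(n_1)+\cdots+\Omega(n_k).
\]
\end{cor}

\begin{proof}
List the prime factors of $n_i$, with multiplicities, so that $p_i$ is the first one and, for $i<k$, $p_{i+1}$ is the last one. Let $T_i$ be the corresponding tower and apply Theorem \ref{thm:chain}(3).
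\end{proof}

\begin{example}\label{ex:ten}
Take the towers $T(2,2)$, $T(2,2)$ and $T(2)$. Let $b_{21}=1$ and let all the other free parameters be zero. After numbering the elements lexicographically, we get
\begin{align*}
\sigma_1&=(3\,4), & \sigma_5&=(1\,3)(2\,4)(7\,8),\\
\sigma_2&=(3\,4)(5\,7)(6\,8), & \sigma_6&=(1\,3)(2\,4)(7\,8)(9\ 10),\\
\sigma_3&=(1\,2), & \sigma_7&=(1\,3)(2\,4)(5\,6),\\
\sigma_4&=(1\,2)(5\,7)(6\,8), & \sigma_8&=(1\,3)(2\,4)(5\,6)(9\ 10),
\end{align*}
and $\sigma_9=\sigma_{10}=\id$. The iterated retractions have $9,7,6,4,2,1$ elements, so the level is $6$. With $b_{21}=0$ we get, up to renumbering, the ten-element solution of level $5$ from \cite[Section 5]{CCP}.
\end{example}

\begin{example}\label{ex:three}
Apply Theorem \ref{thm:glue} to two bricks on $\Z_2$, with $\varphi_1\equiv 1$, $\varphi_2\equiv 0$, $\theta_{12}=\id$ and $\theta_{21}=0$. We obtain $\sigma_1=(1\,2)$, $\sigma_2=(1\,2)(3\,4)$ and $\sigma_3=\sigma_4=\id$. This solution is not square-free. Its iterated retractions have $3,2,1$ elements, so it has size $4$ and level $3$.
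\end{example}

\section{Solutions of minimal size}\label{sec:min}

We now show that the level in Corollary \ref{cor:orbits} is the largest one that the sizes of the orbits allow. The point is that $\sim_{h+1}$ is determined by the restrictions of $\sim_h$ to the orbits. For a group $H$ of permutations of a finite set, put
\[
w(H)=\sum_{O}\Omega(|O|),
\]
where $O$ runs over the orbits of $H$. In view of Section \ref{sec:aut}, we allow groups larger than $\G(X)$.

\begin{theorem}\label{thm:bound}
Let $X$ be a finite solution of level $m\geq 1$. Let $H$ be the group generated by $\G(X)$ and by some, possibly empty, set of automorphisms of $X$. Then
\begin{enumerate}
\item $m\leq w(H)+1$,
\item $m\leq w(H)$, provided that $H$ acts non-trivially on $\Ret^{m-1}(X)$,
\item $2w(H)\leq |X|$, with equality if and only if each orbit of $H$ has $2$ or $4$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
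Write $x\approx_h y$ if $x\sim_h y$ and the elements $x,y$ lie in the same orbit of $H$. Both $x\cdot z$ and $y\cdot z$ lie in the orbit of $z$. Hence, by Lemma \ref{lem:ret}(1),
\[
x\sim_{h+1}y\quad\Longleftrightarrow\quad x\cdot z\approx_h y\cdot z\ \text{ for all } z\in X.
\]
Suppose that $\approx_h$ equals $\approx_{h+1}$. Then $\sim_{h+1}$ equals $\sim_{h+2}$ and, by Lemma \ref{lem:ret}(1), all the later relations equal $\sim_{h+1}$ too. So $\sim_{h+1}$ has one class, that is, $m\leq h+1$. Consequently
\begin{equation}\label{eq:strict}
{\approx_0}\subsetneq{\approx_1}\subsetneq\cdots\subsetneq{\approx_{m-1}}.
\end{equation}

By Lemma \ref{lem:ret}(2), the group $H$ preserves $\approx_h$. Therefore all the classes of $\approx_h$ inside an orbit $O$ have the same size $d_h(O)$. Each class of $\approx_{h+1}$ is a union of classes of $\approx_h$, so $d_h(O)$ divides $d_{h+1}(O)$, which divides $|O|$. Put
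\[
D_h=\prod_O d_h(O)\qquad\text{and}\qquad D=\prod_O|O|.
\]
By \eqref{eq:strict}, each of the numbers $D_0,\ldots,D_{m-2}$ is a proper divisor of the next one, and $D_{m-1}$ divides $D$. Thus $m-1\leq\Omega(D)=w(H)$, which is (1).

Under the assumption of (2), there are $g\in H$ and $x\in X$ with $g(x)\not\sim_{m-1}x$. Then the orbit of $x$ is not a single class of $\approx_{m-1}$. Hence $D_{m-1}$ is a proper divisor of $D$ and $m\leq w(H)$.

For every positive integer $n$ we have $2\Omega(n)\leq 2^{\Omega(n)}\leq n$. The first inequality is an equality only for $\Omega(n)\in\{1,2\}$, and the second one only for powers of $2$. Summing over the orbits, we obtain (3).
\end{proof}

For an indecomposable solution, part (2) reduces to the known bound $m\leq\Omega(|X|)$; cf.\ \cite{CCP19}. We can now answer the question of Gateva-Ivanova and Cameron.

\begin{mthm}\label{thm:main}
Every finite solution of level $m$ has at least $2m-2$ elements. Conversely, for all $m\geq 4$ and $n\geq 2m-2$ there exists a square-free solution of size $n$ and level $m$. In particular,
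\[
N_m=2m-2\qquad\text{for every } m\geq 4.
\]
\end{mthm}

\begin{proof}
The first statement follows from Theorem \ref{thm:bound}(1) and (3) with $H=\G(X)$.

Let $m\geq 4$ and $k=\lfloor m/2\rfloor$, so that $k\geq 2$. We apply Corollary \ref{cor:orbits} with all the primes equal to $2$. If $m=2k+1$, we take $n_1=\cdots=n_k=4$. If $m=2k$, we take $n_1=\cdots=n_{k-1}=4$ and $n_k=2$. In both cases we get a square-free solution of level $m$ and size $2m-2$.

It remains to show that a square-free solution $X$ of level $m$ can be enlarged by one element without changing the level. Let $Y=X\cup\{e\}$, with $e\cdot y=y$ and $y\cdot e=e$ for all $y\in Y$. The identity \eqref{eq:cycle} is immediate when one of its variables equals $e$, so $Y$ is a square-free solution. By Lemma \ref{lem:ret}(1) and induction, the relation $\sim_h$ of $Y$ restricts to the relation $\sim_h$ of $X$. For $x,z\in X$ we have $x\sim_m z$, and therefore
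\[
x\cdot z\sim_{m-1}z\cdot z=z=e\cdot z.
\]
Since also $x\cdot e=e\cdot e$, we get $x\sim_m e$. Hence $Y$ has level $m$.
\end{proof}

Together with the values $N_1=2$, $N_2=3$ and $N_3=5$ from \cite{GIC}, this determines the whole sequence. Taking Example \ref{ex:three} into account, we also get the following.

\begin{cor}
For $m\geq 3$, the least size of a solution of level $m$, square-free or not, is $2m-2$. For $n\geq 6$, the largest level of a multipermutation solution of size $n$ is $\lfloor n/2\rfloor+1$, and it is attained by a square-free solution.
\end{cor}

\begin{remark}\label{rem:noninv}
The lower bound does not need involutivity. For a finite non-degenerate bijective set-theoretic solution, the retraction identifies $x$ with $y$ when $\sigma_x=\sigma_y$ and $\tau_x=\tau_y$, and the quotient is again such a solution \cite{JPZ}. In the involutive case this is the usual retraction. Now $x\sim_{h+1}y$ holds if and only if $\sigma_x(z)\sim_h\sigma_y(z)$ and $\tau_x(z)\sim_h\tau_y(z)$ for all $z$. The proof of Theorem \ref{thm:bound} applies without change to the group $H$ generated by all $\sigma_x$ and $\tau_x$. Hence, for $m\geq 3$, the least size is $2m-2$ in this larger class too.
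\end{remark}

The next theorem explains the difference between our result and the earlier bounds. With a bounded number of orbits, the size does grow exponentially with the level.

\begin{theorem}\label{thm:korbits}
Let $k\geq 2$ and $m\geq 2k$. Write $m-1=qk+r$ with $0\leq r<k$. Then the least size of a solution of level $m$ with exactly $k$ orbits is
\[
2^q(k+r),
\]
and it is attained by a square-free solution.
\end{theorem}

\begin{proof}
Let the orbits of such a solution have sizes $n_1,\ldots,n_k$ and put $e_i=\Omega(n_i)$. By Theorem \ref{thm:bound}(1), we have $\sum e_i\geq qk+r$. Since $2^d\geq 1+d$ for every integer $d$,
\[
\sum_{i=1}^k n_i\geq\sum_{i=1}^k 2^{e_i}\geq 2^q\sum_{i=1}^k(1+e_i-q)\geq 2^q(k+r).
\]
Conversely, let $n_1=\cdots=n_r=2^{q+1}$ and $n_{r+1}=\cdots=n_k=2^q$. As $m-1\geq 2k-1$, either $q\geq 2$, or $q=1$ and $r=k-1$. In both cases $4\mid n_i$ for $i<k$, and $2\mid n_k$. Corollary \ref{cor:orbits} then gives a square-free solution of size $2^q(k+r)$ and level $1+qk+r=m$.
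\end{proof}

\begin{example}
Linear growth is not a feature of the prime $2$ alone. Let $p$ be any prime and $k\geq 2$. A chain of $k$ towers $T(p,p)$ with $b_{21}\neq 0$ has size $p^2k$ and level $2k+1$. On each tower, its permutation group acts by mappings of the form $(c,d)\mapsto(c+a,d+f(c))$. So this group embeds into $(\Z_p\wr\Z_p)^k$ and is a $p$-group.
\end{example}

Finally, we look at the solutions of minimal size. Their permutation groups are very restricted, and yet there are many of them.

\begin{proposition}\label{prop:extremal}
Let $X$ be a solution of level $m$ and size $2m-2$. Then every orbit has $2$ or $4$ elements, and on every orbit of size $4$ the group $\G(X)$ preserves a partition into two pairs. In particular, $\G(X)$ is a $2$-group of nilpotency class at most $2$.
\end{proposition}

\begin{proof}
For $H=\G(X)$, equality must hold in Theorem \ref{thm:bound}(1) and (3). This gives the sizes of the orbits. In the notation of that proof, $D=2^{m-1}$, so $D_{h+1}=2D_h$ for $0\leq h\leq m-2$ and $D_{m-1}=D$. Hence, on an orbit $O$ of size $4$, the number $d_h(O)$ cannot jump from $1$ to $4$, and $d_h(O)=2$ for some $h$. The classes of $\approx_h$ form the required partition. Thus $\G(X)$ embeds into a direct product of groups of order $2$ and dihedral groups of order $8$.
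\end{proof}

\begin{theorem}\label{thm:count}
Let $E(m)$ be the number of isomorphism classes of square-free solutions of level $m$ and size $2m-2$. Then, for $m\geq 4$,
\[
2^{\frac38m^2-O(m)}\leq E(m)\leq 2^{3m^2}.
\]
\end{theorem}

\begin{proof}
Put $n=2m-2$. Up to renaming the elements, there are at most $m$ ways to choose the orbits and the partitions described in Proposition \ref{prop:extremal}. Once they are fixed, each of the $n$ permutations $\sigma_x$ lies in a fixed group of order at most $8^{n/4}$. So $E(m)\leq m\cdot 2^{3n^2/4}\leq 2^{3m^2}$.

For the lower bound, let $k=\lfloor m/2\rfloor$ and fix the $k$ towers used in the proof of Main Theorem \ref{thm:main}. We put $b_{21}=1$ and choose freely all the other $b_{ij}$, and all $a_{ij}$ with $j\geq i+2$. These are
\[
k(k-1)-1+\binom{k-1}{2}=\tfrac38m^2-O(m)
\]
binary choices. They give pairwise different operations on the same set, all of level $m$ by Theorem \ref{thm:chain}(3). By Theorem \ref{thm:chain}(1), the least $h$ for which the orbit $T_i$ lies in one class of $\sim_h$ is $s_i+\cdots+s_k$. These numbers are distinct, so an isomorphism between two of our chains maps each $T_i$ onto itself. Hence an isomorphism class contains at most $24^k$ of the chains.
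\end{proof}

\section{Automorphisms}\label{sec:aut}

The estimate of Castelli, Catino and Pinto rests on an auxiliary sequence. They define $\bar N_m$ as the least size of a square-free solution $X$ of level $m$ having an automorphism which acts non-trivially on $\Ret^{m-1}(X)$. They compute the values $2,4,6,8$ for $m=1,2,3,4$, show that $\bar N_5\leq 10$, and leave the remaining values open \cite[Section 5]{CCP}. Our results determine this sequence as well.

\begin{theorem}\label{thm:bar}
We have $\bar N_m=2m$ for every $m\geq 1$.
\end{theorem}

\begin{proof}
Let $X$ be such a solution and let $f$ be such an automorphism. Theorem \ref{thm:bound}(2) and (3), applied to the group generated by $\G(X)$ and $f$, give $|X|\geq 2m$.

Conversely, let $X$ be a chain of $\lfloor m/2\rfloor$ towers $T(2,2)$, followed by one tower $T(2)$ if $m$ is odd, with all $b_{ij}=0$. It has $2m$ elements and length $m$, so its level is $m$ by Theorem \ref{thm:chain}(2). Let $f$ add $\eps_1$ to the elements of $T_1$ and fix all the other elements. Then $f$ is an automorphism of the brick $T_1$ and commutes with its translations. If there are further towers, then $s_1=2$, so $f$ does not change the last coordinate of $T_1$. Hence $\theta_{1j}(f(x))=\theta_{1j}(x)$ for $x\in T_1$ and $j>1$. It follows that $f$ is an automorphism of $X$. For $x\in T_1$, the elements $x$ and $f(x)$ differ in position $1$. So $f(x)\not\sim_{m-1}x$ by Theorem \ref{thm:chain}(1).
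\end{proof}

In particular, the inequality $N_m\leq \bar N_k\cdot 2^{m-k-1}+1$ for $k<m$, proved in \cite{CCP}, yields at best $N_m\leq 2m-1$. In Section \ref{sec:con} the extra element is saved by letting the second tower act back on the first one.

\section{Infinite solutions}\label{sec:inf}

In a finite chain the retraction starts at the last position. An infinite chain has no last position, and the retraction does not start at all.

\begin{proposition}
There exists an infinite square-free solution $X$ such that all its orbits have four elements, $X$ is the union of an increasing sequence of finite multipermutation subsolutions, and $\sigma_x\neq\sigma_y$ whenever $x\neq y$.
\end{proposition}

\begin{proof}
Let $T_1,T_2,\ldots$ be disjoint copies of $T(2,2)$. Put $\theta_{i,i+1}(x)=x_2\eps_1$ and $\theta_{21}(x)=\eps_1$, and let all the other $\theta_{ij}$ be zero. By Theorem \ref{thm:glue}, the union $X$ of the towers is a square-free solution. For $k\geq 2$, the subsolution $T_1\cup\cdots\cup T_k$ is a chain. By Theorem \ref{thm:chain}(3), it has level $2k+1$ and its orbits are the towers. Hence the towers are also the orbits of $X$.

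Let $x\in T_i$ and $y\neq x$. If $y\notin T_i$, then $y$ acts on $T_i$ as a translation, whereas $x$ fixes itself and moves $x+\eps_1$. If $y\in T_i$ and $x_1\neq y_1$, then $y\cdot x\neq x=x\cdot x$. If $y\in T_i$ and $x_2\neq y_2$, then $x$ and $y$ act differently on $T_{i+1}$. In each case $\sigma_x\neq\sigma_y$.
\end{proof}

\end{document}
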